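\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ol}{\Omega_\ell}
\newcommand{\On}{\Omega_{n\ell}}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title{Local and nonlocal energy-based couplings in finite elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple finite elasticity in one part of a body with geometrically nonlinear bond-based peridynamics, with an integrable kernel, in the rest. The direct method does not apply to such energies, and their known vanishing horizon limits do not resist compression. We show that the model is nevertheless well posed and has the expected limit, provided it includes a short-range contact repulsion. For all data below a threshold independent of the horizon $\delta$, almost minimizers converge to the solution of nonlinear elasticity with the Cauchy--Born stored energy. If the potential is regular on short bonds, there is a unique minimizer, and it converges at the optimal rate $\delta^{1/2}$. No convexity is assumed, and the local region may be empty. The proofs rest on a geometric rigidity estimate that is uniform in $\delta$.
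\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove that an energy coupling finite elasticity with nonlinear peridynamics has a unique minimizer, and that this minimizer approaches the classical equilibrium as the range of the interactions tends to zero.

Peridynamics \cite{Sil} replaces the stress of continuum mechanics by forces acting along bonds of length at most $\delta$, the horizon. It is expensive to compute with, so one would like to use it only in a subregion $\On$ and keep classical elasticity in the remainder $\Ol$. The survey \cite{SUR} describes many ways of doing this. It asks of any of them that the two models be consistent and that the classical solution be recovered as $\delta\to0$. Acosta, Bersetche and Rossi \cite{ABR} introduced couplings given by a single energy and proved that they are well posed for linearized elasticity. They left aside the nonconvex energies of finite elasticity.

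Two obstacles appear in the nonconvex case, even when there is no local region. The first concerns existence. The available theorems need either a convexity condition, which bond energies such as $(|v(x)-v(y)|-|x-y|)^2$ do not satisfy, or a kernel singular enough to give compactness \cite{BM,Scott}. The kernels of most applications are integrable and give none.

The second concerns the limit. The passage to hyperelasticity was studied in \cite{BMP}, and it was shown in \cite{BCM} that few stored energies can be reached in this way. Mengesha and Scott \cite{MS} then proved that, for a natural class of bond energies, the $\Gamma$-limit vanishes on every matrix with $F^TF\le I$. The material folds at no cost, so the limit is not an elastic solid, however small the load. For the same reason, the recent nonlocal rigidity estimates of Scott \cite{Scott} and of Harutyunyan and Mikayelyan \cite{HM} hold for a fixed kernel and do not survive the limit $\delta\to0$. One response has been to abandon pair interactions in favor of nonlocal gradients \cite{BCM2} or simplices \cite{EP}.

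Here we keep pair interactions. Peridynamic computations commonly use a second pair force, a repulsion between points that come close in the \emph{deformed} configuration, whether or not they are bonded \cite{SA,Parks}. This force is absent from the analytical works above. It does not act at the equilibria we consider, but we show that it excludes their folded competitors, however weak it is. We obtain the following results.
\begin{itemize}
\item A rigidity estimate for bond energies whose constant does not depend on $\delta$.
\item Convergence of almost minimizers to \emph{nonlinear} elasticity, with a rate, and the identification of the $\Gamma$-limit with the Cauchy--Born energy near the identity.
\item Existence and uniqueness of a global minimizer, for potentials that are regular on short bonds.
\end{itemize}
The data have to be small, but the threshold is independent of $\delta$, so no linearization takes place in the limit. As far as we know, all three results are new also in pure peridynamics.

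The closest precedents concern lattices. The Cauchy--Born rule for global minimizers near the rotations was proved in \cite{FT,CDKM}, for models in which orientation is built into the constraints or into the cell energy. Local minimizers were treated in \cite{BS}. From \cite{Zhang,CDKM} we take the idea of proving that a small solution is a global minimizer by a coercivity inequality. We also use the rigidity theorem of \cite{FJM}, the degree as in Ball's work on invertibility \cite{Ball}, and the compactness method of Avellaneda and Lin \cite{AL}.

Section~\ref{s:main} contains the hypotheses and the statements. Rigidity is proved in Section~\ref{s:rig}, convergence in Section~\ref{s:lim}, and existence in Section~\ref{s:ex}. Section~\ref{s:ext} lists what remains open.

\section{Main Results}\label{s:main}

Let $N\ge2$ and let $\Omega\subset\R^N$ be a bounded open set with smooth boundary. We assume that $\Omega$ is the disjoint union of two open sets $\Ol$, $\On$ and a compact smooth hypersurface
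$\Gamma=\partial\Ol\cap\Omega=\partial\On\cap\Omega$.
The purely nonlocal case $\Ol=\Gamma=\emptyset$ is allowed. We write $U=\R^N\setminus\overline{\On}$ and
\[
D_\xi v(x)=\frac{v(x+\delta\xi)-v(x)}{\delta}.
\]

\subsection{The energy}
For a deformation $v:\R^N\to\R^N$ we consider
\begin{equation}\label{energy}
I_\delta(v)=\int_{\Ol}W(\nabla v)\,dx+\int_{\On}\int_{\R^N}\Big(\mu(x,\xi)\,w(\xi,D_\xi v(x))+K(\xi,D_\xi v(x))\Big)\,d\xi\,dx
\end{equation}
and $E_\delta(v)=I_\delta(v)-\int_\Omega f\cdot v$. Here $w$ is the bond potential and $K$ is the contact potential. For $x\in\On$, the weight $\mu(x,\xi)$ equals $1$ if $x+\delta\xi\in\On$ and equals a fixed constant $\gamma>0$ otherwise. For $x\notin\On$ we set $\mu=0$. The choice $\gamma=1$ is the source term coupling of \cite{ABR}. The choice $\gamma=2$ gives all bonds the same weight.

The functions $W,w,K$ are Borel, with values in $[0,\infty]$. We assume the following, for some $\kappa,r_0\in(0,1)$, $L\ge2$, $\tau\in\{0,1\}$ and $\rho\in L^1(B_1)$ with $\rho\ge1$.
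\begin{itemize}
\item[$(W)$] $W$ is frame indifferent and $C^3$ near $I$, $W(I)=0$, and $W(F)\ge\kappa\dist^2(F,SO(N))$.
\item[$(J1)$] $w(\xi,\eta)$ depends only on $\xi$ and $|\eta|$, and it vanishes if $|\xi|\ge1$ or $\eta=\xi$. Moreover,
\[
w(\xi,\eta)\ge\kappa(|\eta|-|\xi|)^2\qquad\text{for }\xi\in S:=\{r_0/3\le|\xi|\le r_0\}.
\]
\item[$(J2)$] For $0<|\xi|<1$, the function $w(\xi,\cdot)$ is $C^3$ on the ball $|\eta-\xi|\le\kappa(|\xi|+\tau)$, and there
\[
|\partial_\eta^2w|+(|\xi|+\tau)|\partial_\eta^3w|\le\rho(\xi).
\]
\item[$(K)$] $K(\xi,\eta)\ge\kappa$ if $|\xi|\ge L$ and $|\eta|\le\kappa$, and $K(\xi,\eta)=0$ if $|\eta-\xi|\le\kappa(|\xi|+\tau)$.
\end{itemize}
We call the model \emph{regular} if these conditions hold with $\tau=1$ and $\rho$ bounded.

\begin{remark}
Condition $(W)$ allows polyconvex energies that are infinite for $\det F\le0$, such as the compressible neo-Hookean one. The main examples of pair potentials are the following.

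(a) Let $w=\frac18J(\xi)(|\eta|^2-|\xi|^2)^2$, where $J\ge0$ is bounded, vanishes outside $B_1$ and is bounded below near the origin. This potential is regular. Its second order expansion at the identity is $\frac12J(\xi)|\xi\cdot D_\xi u|^2$, the integrand used in \cite{ABR}.

(b) The standard microelastic potential $w=(|\eta|-|\xi|)^2/|\xi|$, $|\xi|<1$, of \cite{SA}, without bond breaking, satisfies $(J1)$ and $(J2)$ with $\tau=0$.

(c) The contact potential $K=(\min\{0.9|\xi|,d\}-|\eta|)_+^2$, $d>0$, of the type used in \cite{Parks}, satisfies $(K)$ with $\tau=0$. A hard core is also allowed.

Examples (b) and (c) become regular if the pairs with $|\xi|<t$ are left out, for any fixed $t\in(0,1/4)$.
\end{remark}

We prescribe $v=g$ outside $\Omega$, and measure the data by
\[
\ep:=\|f\|_{L^\infty(\Omega)}+\|\nabla g-I\|_{C^{1/2}(\R^N)}.
\]
The admissible deformations are those in $g+H$, where
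\[
H=\big\{u\in L^2(\R^N;\R^N):\ u|_U\in H^1(U),\ u=0\text{ in }\R^N\setminus\Omega\big\}.
\]
They may be discontinuous in $\On$ and across $\Gamma$. We give $H$ the Hilbert norm
\[
\|u\|_\delta^2=\int_{\R^N}(Gu)^2\,dx,\qquad (Gu)^2(x)=\one_{\Ol}(x)|\nabla u(x)|^2+\int_{B_1}|D_\xi u(x)|^2\,d\xi .
\]
The expected limit is built from the Cauchy--Born density
\[
W_{n\ell}(F)=\int_{B_1}w(\xi,F\xi)\,d\xi\quad\text{if }\det F>0,\qquad W_{n\ell}(F)=\infty\quad\text{otherwise}.
\]
It is the finite elasticity energy
\[
I_0(v)=\int_{\Ol}W(\nabla v)+\int_{\On}W_{n\ell}(\nabla v),\qquad E_0(v)=I_0(v)-\int_\Omega f\cdot v .
\]
The hypotheses above are in force throughout. The positive constants $\ep_0,\delta_0,c,C$ depend only on the domains, the potentials and $\gamma$. We always assume $0<\delta\le\delta_0$.

\subsection{Convergence and existence}

\begin{theorem}\label{t:conv}
If $\ep\le\ep_0$, then $E_0$ has a unique minimizer $v_0$ in $g+H^1_0(\Omega;\R^N)$. Moreover, $|\inf_{g+H}E_\delta-E_0(v_0)|\le C\ep^2\delta^{1/2}$, and every $v\in g+H$ satisfies
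\[
\|v-v_0\|_\delta^2\le C\Big(\ep^2\delta+E_\delta(v)-\inf_{g+H}E_\delta\Big).
\]
\end{theorem}

To write the equilibrium equations, let $\sigma_v(x,\xi)=\mu(x,\xi)\,\partial_\eta w(\xi,D_\xi v(x))$ and
\[
\mathcal L_\delta v(x)=\frac1\delta\int_{B_1}\big(\sigma_v(x,\xi)-\sigma_v(x-\delta\xi,\xi)\big)\,d\xi .
\]

\begin{theorem}\label{t:ex}
Assume that the model is regular and that $\ep\le\ep_0$. Then $E_\delta$ has a unique minimizer $v_\delta$ in $g+H$, and
\begin{equation}\label{growth}
E_\delta(v)\ge E_\delta(v_\delta)+c\|v-v_\delta\|_\delta^2\qquad\text{for all }v\in g+H.
\end{equation}
The minimizer has zero contact energy and is a weak solution of
\begin{equation}\label{EL}
\begin{cases}
-\Div DW(\nabla v)-\mathcal L_\delta v=f&\text{in }\Ol,\\
DW(\nabla v)\,n=0&\text{on }\Gamma,\\
-\mathcal L_\delta v=f&\text{in }\On .
\end{cases}
\end{equation}
Furthermore,
\begin{equation}\label{rate}
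\|v_\delta-v_0\|_\delta+\|v_\delta-v_0\|_{L^\infty}\le C\ep\,\delta^{1/2}.
\end{equation}
If the traction $DW(\nabla v_0)n$ does not vanish identically on $\Gamma$, then $\liminf_{\delta\to0}\delta^{-1/2}\|v_\delta-v_0\|_\delta>0$.
\end{theorem}

The next result identifies the $\Gamma$-limit on a $W^{1,\infty}$ neighborhood of the identity. This neighborhood contains compressions, on which the limit of \cite{MS} vanishes.

\begin{theorem}\label{t:gamma}
Let $z:\R^N\to\R^N$ be Lipschitz with $\|\nabla z-I\|_\infty\le\ep_0$. Let $u_\delta\in H$ and $\delta\to0$.
\begin{enumerate}
\item[(i)] If $I_\delta(z+u_\delta)$ is bounded, then $(u_\delta)$ is precompact in $L^2$, with limit points in $H^1_0(\Omega;\R^N)$.
\item[(ii)] We have $I_\delta(z)\to I_0(z)$. If $u_\delta\to0$ in $L^2$, then $\liminf I_\delta(z+u_\delta)\ge I_0(z)$.
\item[(iii)] (Cauchy--Born rule.) If $\Ol=\emptyset$, $\gamma=2$, $w$ is even in $\xi$ and $z$ is affine, then $z$ is the unique minimizer of $I_\delta$ in $z+H$ for every $\delta\le\delta_0$.
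\end{enumerate}
\end{theorem}

\begin{remark}
The contact term cannot be dropped, because of the folding observed in \cite{MS}. Take $\Ol=\emptyset$, $K=0$, $w$ as in (a) or (b), and $g(x)=(\lambda x_1,x_2,\dots,x_N)$ with $0<\lambda<1$. Replace $\lambda x_1$ by a sawtooth of period $h$, slopes $\pm1$ and mean slope $\lambda$, and return to $g$ in a layer of width $h$ along $\partial\Omega$. This map is Lipschitz uniformly in $h$. It preserves the length of all bonds issuing from points outside a set of measure $C(\delta/h+h)$. With $h=\delta^{1/2}$ we get $\inf I_\delta\le C\delta^{1/2}$, whereas $I_0(g)>0$ for every such $\lambda$.
\end{remark}

\subsection{Rigidity}
The three theorems depend on an inequality that does not involve the potentials. Define
\begin{align*}
P_\delta(u)&=\int_{\Ol}\dist^2(I+\nabla u,SO(N))\,dx+\int_{\On}\int_S\big(|\xi+D_\xi u|-|\xi|\big)^2\,d\xi\,dx,\\
T_\delta(v)&=\big|\{(x,\xi)\in\On\times\R^N:\ |\xi|\ge L,\ |D_\xi v(x)|\le\kappa\}\big| .
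\end{align*}
Thus $T_\delta$ measures the pairs of distant points that are brought into contact.

\begin{theorem}\label{t:rig}
There is $\ep_1>0$, independent of $\delta$, with the following property. If $z:\R^N\to\R^N$ is measurable and $|D_\xi z(x)-\xi|\le\ep_1(1+|\xi|)$ for a.e. $(x,\xi)$, then
\[
\|u\|_\delta^2\le C\big(P_\delta(u)+T_\delta(z+u)\big)\qquad\text{for all }u\in H.
\]
\end{theorem}

The basic case is $z=\id$. The freedom in $z$ allows us to use the estimate around a loaded state.

\section{The rigidity estimate}\label{s:rig}

Fix an even mollifier $\psi\ge0$ supported in $B_1$, and write $\bar u=\psi_\delta*u$. Since $\int\psi=1$ and $\int\nabla\psi=0$, every $u\in H$ satisfies
\begin{equation}\label{moll}
|u-\bar u|\le C\delta\,Gu,\qquad|\nabla\bar u|\le C\,Gu\qquad\text{a.e.}
\end{equation}
Together with the Poincar\'e inequality for $\bar u$, this gives, for each ball of radius $r\ge\delta$, a constant vector $a$ such that
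\begin{equation}\label{poinc}
\int_{B_r}|u-a|^2\le Cr^2\int_{B_r}(Gu)^2 .
\end{equation}
One may take $a=0$ if $u$ vanishes on a fixed fraction of the ball. Averaging the identity $D_\xi u(x)=D_{\xi'}u(x)+D_{\xi-\xi'}u(x+\delta\xi')$ over $\xi'\in B_{1/2}(\xi/2)$, we also get
\begin{equation}\label{trans}
\|D_\xi u\|_{L^2}\le C\|u\|_\delta\qquad\text{for every }|\xi|\le1.
\end{equation}

We recall the theorem of \cite{FJM}. If $D$ is a bounded Lipschitz domain and $v\in H^1(D;\R^N)$, then
\begin{equation}\label{fjm}
\min_{O\in SO(N)}\int_D|\nabla v-O|^2\le C\int_D\dist^2(\nabla v,SO(N)).
\end{equation}
The constant is invariant under dilations, and it is uniform over uniformly bi-Lipschitz images of a ball \cite{FJM2}. If $u\in H^1(\R^N;\R^N)$ has compact support, then $I+\nabla u$ has mean $I$ on a large ball, and therefore
\begin{equation}\label{fjm0}
\int|\nabla u|^2\le C\int\dist^2(I+\nabla u,SO(N)).
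\end{equation}

We start with rigidity at the scale of the horizon. The argument goes back to Kohn \cite{Kohn}, and versions that use all bonds are in \cite{Scott,HM}. Isometries may reverse orientation.

\begin{lemma}\label{l:tri}
Let $M\ge1$ and $v\in L^2(B_{M+1};\R^N)$, and put $d(x,y)=\big||v(x)-v(y)|-|x-y|\big|$. There is an affine isometry $R$ such that
\[
\int_{B_M}|v-R|^2\le C(M)\int_{B_{M+1}}\int_{B_{M+1}}\one_S(y-x)\,d(x,y)^2\,dy\,dx .
\]
\end{lemma}

\begin{proof}
Fix $p\in B_M$, and let $a_0,\dots,a_N$ be the vertices of a regular simplex inscribed in $\partial B_{r_0/2}(p)$. Its edges have length between $r_0/\sqrt2$ and $\sqrt3r_0/2$. Choose $s=s(N,r_0)\le r_0/20$ so small that, for all $x_i\in B_s(a_i)$, the matrix $X$ with columns $x_i-x_0$ has a uniformly bounded inverse. For $x\in B_s(p)$, all the vectors $x-x_i$ and $x_i-x_j$, $i\ne j$, belong to $S$. Put
\[
d_0=\sum_{i<j}d(x_i,x_j),\qquad d_1(x)=\sum_id(x,x_i).
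\]
We claim that there is $O\in O(N)$, independent of $x$, such that
\begin{equation}\label{tri}
|v(x)-v(x_0)-O(x-x_0)|\le C(d_0+d_1(x))\qquad\text{for }x\in B_s(p).
\end{equation}
For any $O$ the left side is at most $2+d_1(x)$, so we may assume $d_0\le1$ and $d_1(x)\le1$. Let $Y$ have columns $v(x_i)-v(x_0)$. By polarization,
\[
|Y^TY-X^TX|\le Cd_0,\qquad|Y^T(v(x)-v(x_0))-X^T(x-x_0)|\le C(d_0+d_1(x)).
\]
The first bound and the polar decomposition of $YX^{-1}$ give $O$ with $|Y-OX|\le Cd_0$. The second then gives \eqref{tri}.

Square \eqref{tri}, integrate in $x$, and choose the points $x_i$ so that the right side does not exceed its average. This proves the estimate with $B_s(p)$ in place of $B_M$. Finally, cover $B_M$ by finitely many balls $B_{s/2}(p)$. If two of them meet, the doubled balls share a ball of radius $s/2$. The difference of the two isometries is controlled there, and hence in all of $B_M$, because it is affine. Chaining completes the proof.
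\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rig}]
Write $\tilde v=\id+u$, $v=z+u$ and $P_\delta(u)=\int p(x)\,dx$, where $p$ is the sum of the two densities in the definition of $P_\delta$.

\emph{Step 1: local isometries.} Let $M=L+3$. For $\delta\le\delta_0$, the set $U\cap B_{(M+1)\delta}(x)$ is either empty or contained in a domain $U_x\subset U\cap B_{M'\delta}(x)$ that is uniformly bi-Lipschitz to a ball of radius $\delta$. Here $M'\ge M+1$ is a constant. Let $e(x)$ be the mean of $p$ over $B_{M'\delta}(x)$, so that $\int e=P_\delta(u)$. By \eqref{fjm} and the Poincar\'e inequality, there is an orientation preserving isometry $R'_x$ with
\begin{equation}\label{locU}
\int_{U_x}\big(\delta^{-2}|\tilde v-R'_x|^2+|\nabla\tilde v-\nabla R'_x|^2\big)\le C\delta^Ne(x).
\end{equation}
This bounds the change of length of the bonds with both ends in $U$. The other bonds have an end in $\On$ and are counted in $p$. Lemma~\ref{l:tri}, rescaled, therefore gives an isometry $R_x$, with gradient $O_x\in O(N)$, such that
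\begin{equation}\label{loc}
\int_{B_{M\delta}(x)}|\tilde v-R_x|^2\le C\delta^{N+2}e(x).
\end{equation}
Mollifying $\tilde v-R_x$, we obtain
\begin{equation}\label{locm}
\delta^{-1}|\id+\bar u-R_x|+|I+\nabla\bar u-O_x|\le Ce(x)^{1/2}\qquad\text{in }B_{(L+2)\delta}(x).
\end{equation}
If $B_\delta(x)$ meets $U$, then $U\cap B_{2\delta}(x)$ contains a ball of radius $c\delta$. Comparing $R_x$ and $R'_x$ there, we find
\begin{equation}\label{orient}
\dist^2(O_x,SO(N))+\delta^{-N}\int_{U\cap B_\delta(x)}|\nabla\tilde v-O_x|^2\le Ce(x)\qquad\text{if }B_\delta(x)\cap U\neq\emptyset.
\end{equation}
By \eqref{loc}--\eqref{orient}, the mean of $(Gu)^2$ over $B_\delta(x)$ is at most $C(e(x)+|O_x-I|^2)\le C(e(x)+|\nabla\bar u(x)|^2)$. Integrating in $x$ and applying \eqref{fjm0}, we arrive at
\begin{equation}\label{red}
\|u\|_\delta^2\le CP_\delta(u)+C\int\dist^2(I+\nabla\bar u,SO(N)).
\end{equation}

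For a small constant $\beta>0$, to be fixed in the next step, set
\[
\A=\{e\le\beta^2\},\qquad\A^-=\{x\in\A:\det(I+\nabla\bar u(x))<0\}.
\]
By \eqref{locm},
\begin{equation}\label{bad}
1+|\nabla\bar u|^2\le Ce\qquad\text{outside }\A.
\end{equation}
The last integrand in \eqref{red} is thus at most $Ce$ outside $\A$. The same holds in $\A\setminus\A^-$, by \eqref{locm}. In $\A^-$ it is bounded. It remains to prove that
\begin{equation}\label{goal}
|\A^-|\le C\big(P_\delta(u)+T_\delta(v)\big).
\end{equation}

\emph{Step 2: overlaps produce contact.} Let $\zeta=z-\id$. By hypothesis, $|\nabla\bar\zeta|\le C\ep_1$, and $|\zeta(y)-\bar\zeta(x)|\le3\ep_1\delta$ for a.e. $y\in B_\delta(x)$. Note that $\bar v=\id+\bar\zeta+\bar u$. For $x\in\A$, estimates \eqref{loc} and \eqref{locm} give $|\nabla\bar v-O_x|\le C(\beta+\ep_1)$ in $B_{(L+2)\delta}(x)$, and
\[
\int_{B_\delta(x)}|v(y)-\bar v(x)-O_x(y-x)|^2\,dy\le C(\beta+\ep_1)^2\delta^{N+2}.
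\]
We fix $\beta$ and $\ep_1$ so small that, for every $x\in\A$:
\begin{enumerate}
\item[(a)] $\bar v$ is injective in $B_{(L+2)\delta}(x)$;
\item[(b)] the set $Y_x=\{y\in B_{\kappa\delta/4}(x):|v(y)-\bar v(x)|\le\kappa\delta/2\}$ fills at least half of that ball;
\item[(c)] if $x\in\A^-$, then $\det\nabla\bar v(x)\le-1/2$ and $B_\delta(x)\cap U=\emptyset$.
\end{enumerate}
The last assertion follows from \eqref{orient}, since $\det O_x=-1$ in $\A^-$.

Suppose that $x\in\A^-$, $x'\in\A$, $x'\ne x$ and $\bar v(x)=\bar v(x')$. By (a), $|x-x'|\ge(L+2)\delta$. Hence all $y\in Y_x$ and $y'\in Y_{x'}$ satisfy $|y-y'|\ge L\delta$ and $|v(y)-v(y')|\le\kappa\delta$. Define
\[
k(y)=\one_{\On}(y)\,\big|\{\xi:|\xi|\ge L,\ |D_\xi v(y)|\le\kappa\}\big|.
\]
By (b) and (c), the mean of $k$ over $B_\delta(x)$ is at least a constant $c_1>0$. Let $\mathcal T$ be the set of all points at which this mean is at least $c_1$. Since $\int k=T_\delta(v)$, we have $|\mathcal T|\le CT_\delta(v)$. We have shown that
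\begin{equation}\label{touch}
x\in\A^-\setminus\mathcal T,\quad x'\in\A,\quad\bar v(x')=\bar v(x)\qquad\Longrightarrow\qquad x'=x.
\end{equation}

\emph{Step 3: reversed orientation produces overlaps.} In $\A$ we have $|\nabla\bar u|\le\lambda$ for a constant $\lambda$. Lipschitz truncation \cite{EG,FJM} provides $\hat u:\R^N\to\R^N$ with Lipschitz constant at most $C\lambda$ and
\[
|\{\hat u\ne\bar u\}|\le\frac C{\lambda^2}\int_{\{|\nabla\bar u|>\lambda\}}|\nabla\bar u|^2\le CP_\delta(u),
\]
where we used \eqref{bad}. Composing with the projection onto a ball that contains the range of $\bar u$, we may assume that $\hat u$ is bounded. Put
\[
V=\id+\bar\zeta+\hat u,\qquad Z=(\R^N\setminus\A)\cup\{\hat u\ne\bar u\}.
\]
Then $V$ has Lipschitz constant at most $C$, $V=\bar v$ outside $Z$, and $|Z|\le CP_\delta(u)$. Also $|V(x)-x|\le|x|/2+\text{const}$, so $V$ has degree one at any given point, on all large balls. The degree formula for Lipschitz maps \cite{FG} gives
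\begin{equation}\label{deg}
\sum_{x\in V^{-1}(y)}\operatorname{sign}\det\nabla V(x)=1\qquad\text{for a.e. }y\in\R^N.
\end{equation}

Let $\mathcal B$ be the set of points of $\A^-\setminus(\mathcal T\cup Z)$ at which $V$ is differentiable and $\nabla V=\nabla\bar v$. The last two conditions remove only a null set. By \eqref{touch}, $V$ is injective in $\mathcal B$, so (c) and the area formula give $|\mathcal B|\le2|V(\mathcal B)|$. Almost every point of $V(\mathcal B)$ has a second preimage, by \eqref{deg}, because its preimage in $\mathcal B$ contributes $-1$. By \eqref{touch}, this second preimage lies in $Z$. Therefore
\[
|\mathcal B|\le2|V(\mathcal B)|\le2|V(Z)|\le C|Z|.
\]
Since $|\A^-|\le|\mathcal B|+|\mathcal T|+|Z|$, this proves \eqref{goal}.
\end{proof}

\section{The vanishing horizon limit}\label{s:lim}

\subsection{Stability of small strains}
We say that $z$ is \emph{$t$-close} to the identity if $z|_{\Ol}\in H^1(\Ol)$, $|\nabla z-I|\le t$ a.e. in $\Ol$, and $|D_\xi z(x)-\xi|\le t(|\xi|+\tau)$ for a.e. $(x,\xi)$. For small $t$ such a map has zero contact energy, and we define
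\[
I'_\delta(z)[u]=\int_{\Ol}DW(\nabla z):\nabla u+\iint\sigma_z(x,\xi)\cdot D_\xi u(x)\,d\xi\,dx .
\]

\begin{lemma}\label{l:stab}
There is $\ep_2>0$ such that, if $z$ is $\ep_2$-close to the identity, then
\[
I_\delta(z+u)\ge I_\delta(z)+I'_\delta(z)[u]+c\|u\|_\delta^2\qquad\text{for all }u\in H.
\]
\end{lemma}

\begin{proof}
Let $|\xi|<1$, $l=|\xi|+\tau$ and $|\eta-\xi|\le tl$, with $t\le\kappa/2$. We claim that, for all $h\in\R^N$,
\begin{equation}\label{tw}
w(\xi,\eta+h)-w(\xi,\eta)-\partial_\eta w(\xi,\eta)\cdot h\ge\frac\kappa2\one_S(\xi)\big(|\xi+h|-|\xi|\big)^2-Ct\rho(\xi)|h|^2 .
\end{equation}
Note that $\partial_\eta w(\xi,\xi)=0$. If $|h|\le\kappa l/2$, Taylor's formula and $(J2)$ show that the left side differs from $w(\xi,\xi+h)$ by at most $t\rho|h|^2$, and we apply $(J1)$. If $|h|>\kappa l/2$, we use the bounds $w(\xi,\eta)\le\rho t^2l^2$, $|\partial_\eta w(\xi,\eta)|\le\rho tl$ and
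\[
w(\xi,\eta+h)\ge\kappa\one_S(\xi)\Big(\tfrac12\big(|\xi+h|-|\xi|\big)^2-t^2l^2\Big).
\]
All the error terms are at most $Ct\rho|h|^2$, and \eqref{tw} follows. The same two cases show that, for $|F-I|\le t$ with $t$ small and every matrix $A$,
\begin{equation}\label{tW}
W(F+A)-W(F)-DW(F):A\ge\frac\kappa2\dist^2(I+A,SO(N))-Ct|A|^2 .
\end{equation}
Integrate these inequalities, and use \eqref{trans} and $(K)$. For $z$ that is $t$-close to the identity, we get
\[
I_\delta(z+u)-I_\delta(z)-I'_\delta(z)[u]\ge c\big(P_\delta(u)+T_\delta(z+u)\big)-Ct\|u\|_\delta^2 .
\]
For small $t$, Theorem~\ref{t:rig} absorbs the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gamma}]
By \eqref{trans}, $|I'_\delta(z)[u]|\le C\|u\|_\delta$. Hence Lemma~\ref{l:stab} shows that $\|u_\delta\|_\delta$ is bounded whenever the energies are. Then $\bar u_\delta$ is bounded in $H^1(\R^N)$ and $u_\delta-\bar u_\delta\to0$ in $L^2$, by \eqref{moll}. This gives (i).

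We have $D_\xi z(x)\to\nabla z(x)\xi$ for a.e. $x$, so dominated convergence gives $I_\delta(z)\to I_0(z)$. It also shows that $\sigma_z/\rho$ converges strongly in $L^2(\On\times B_1,\rho\,dx\,d\xi)$. For the lower bound we may assume that the energies are bounded. If $u_\delta\to0$ in $L^2$, then $D_\xi u_\delta\rightharpoonup0$ in the same space, because it is bounded there and tends to zero against smooth functions. Likewise $\nabla u_\delta\rightharpoonup0$ in $L^2(\Ol)$. Thus $I'_\delta(z)[u_\delta]\to0$, and Lemma~\ref{l:stab} gives (ii).

In (iii), the function $\partial_\eta w(\xi,\nabla z\,\xi)\cdot D_\xi u(x)$ is invariant under $(x,\xi)\mapsto(x+\delta\xi,-\xi)$. The symmetrization of $\mu$ under this map equals $1$ almost everywhere on the set where $D_\xi u\neq0$. Since $\int D_\xi u\,dx=0$, we get $I'_\delta(z)=0$, and Lemma~\ref{l:stab} applies.
\end{proof}

\subsection{The classical problem}
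Lemma~\ref{l:tri}, applied to linear maps, shows that $\int_S(|F\xi|-|\xi|)^2d\xi\ge c\dist^2(F,O(N))$. Hence $W_{n\ell}$ satisfies $(W)$ with another constant. The tensors $\mathbf C_\ell=D^2W(I)$ and $\mathbf C_{n\ell}=D^2W_{n\ell}(I)$ vanish on skew matrices and are positive definite on symmetric ones. Let $\mathbf C(x)$ equal $\mathbf C_\ell$ in $\Ol$ and $\mathbf C_{n\ell}$ in $\On$. Write $\|\cdot\|_*$ for the sum of the $C^{1/2}$ norms on $\Ol$ and on $\On$.

We use the following classical estimates of linear elasticity. See \cite{ADN} and \cite[Chapter 6]{Morrey} for boundary value problems, and \cite{LN,DX} for interfaces. After flattening and reflecting, a transmission problem becomes a boundary value problem for a doubled system, which is coercive by Korn's inequality.
\begin{itemize}
\item[$(S1)$] The solution $\phi\in H^1_0(\Omega)$ of $-\Div(\mathbf C\nabla\phi-A)=b$ satisfies $\|\nabla\phi\|_*\le C(\|A\|_*+\|b\|_\infty)$.
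\item[$(S2)$] Let the coefficients equal $\mathbf C_\ell$ or $\mathbf C_{n\ell}$ on each side of a hyperplane. Suppose that $\phi\in H^1(B_1)$ solves the homogeneous system in $B_1$, or solves it on one side and vanishes on the other. Then $\|\nabla\phi\|_{L^\infty(B_{1/2})}\le C\|\nabla\phi\|_{L^2(B_1)}$, uniformly in the hyperplane.
\item[$(S3)$] Let $D$ be a smooth open set and let $\mathbf M_0$ be a bounded matrix field. Suppose that $-\Div(\mathbf C_\ell\nabla\phi-A)+\mathbf M_0\phi=b$ weakly in $D\cap B_4$, with either the natural or the zero Dirichlet condition on $\partial D\cap B_4$. Then
\[
\|\phi\|_{C^{1,1/2}(D\cap B_2)}\le C\big(\|\phi\|_{H^1(D\cap B_4)}+\|A\|_{C^{1/2}(D\cap B_4)}+\|b\|_\infty\big).
\]
The constant depends only on $\mathbf C_\ell$, $\|\mathbf M_0\|_\infty$ and the $C^2$ character of $\partial D$.
\end{itemize}

Let $W_x$ equal $W$ for $x\in\Ol$ and $W_{n\ell}$ for $x\in\On$.

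\begin{lemma}\label{l:v0}
For $\ep\le\ep_0$, the energy $E_0$ has a unique minimizer $v_0\in g+H^1_0(\Omega;\R^N)$. It satisfies $\|\nabla v_0-I\|_*\le C\ep$, and its stress $\Sigma=DW_x(\nabla v_0)$ satisfies $-\Div\Sigma=f$ weakly in $\Omega$.
\end{lemma}

\begin{proof}
Send $u$ to the solution in $(S1)$ with $b=f$ and $A=\mathbf C\nabla u-DW_x(\nabla g+\nabla u)$. In the norm $\|\nabla\cdot\|_*$, the image of $0$ has size at most $C\ep$. On the ball of small radius $t$ the map has Lipschitz constant at most $C(\ep+t)$, because $D^2W_x$ is Lipschitz near $I$. It therefore has a fixed point $u_0$ of size at most $C\ep$, and we put $v_0=g+u_0$. Inequality \eqref{tW} for $W$ and $W_{n\ell}$, together with \eqref{fjm0}, gives $E_0(v_0+u)\ge E_0(v_0)+c\int|\nabla u|^2$ for all $u\in H^1_0(\Omega;\R^N)$.
\end{proof}

\subsection{Consistency}
For a linear functional $\F$ on $H$ and a ball $B$, let
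\[
|\F|_B=\sup\{\F[u]:u\in H,\ u=0\text{ outside }B,\ \|u\|_\delta\le1\},\qquad
[\F]=\sup_{x,\ r\ge\delta}\frac{|\F|_{B_r(x)}}{(\delta r^{N-1})^{1/2}} .
\]
This normalization corresponds to a bounded stress concentrated in a layer of width $\delta$. Since $\Omega$ is bounded,
\begin{equation}\label{glob}
|\F[u]|\le C\delta^{1/2}[\F]\,\|u\|_\delta\qquad\text{for all }u\in H.
\end{equation}
Let $\omega=1$ within distance $3\delta$ of $\Gamma\cup\partial\Omega$, let $\omega=\delta^{1/2}$ in the rest of $\Omega$, and let $\omega=0$ elsewhere.

\begin{lemma}\label{l:cons}
The residual $\mathcal R[u]=I'_\delta(v_0)[u]-\int_\Omega f\cdot u$ satisfies $[\mathcal R]\le C\ep$.
\end{lemma}

\begin{proof}
Let $u\in H$ vanish outside a ball $B_r$ with $r\ge\delta$. We write $\approx$ between quantities that differ by at most $C\ep\|\omega\|_{L^2(B_{3r})}\|u\|_\delta$. Since $\int_{B_{3r}}\omega^2\le C\delta r^{N-1}$, it suffices to show that $\mathcal R[u]\approx0$.

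Put $s(x,\xi)=\one_{\On}(x)\,\partial_\eta w(\xi,\nabla v_0(x)\xi)$, so that $\int s(x,\xi)\otimes\xi\,d\xi=\one_{\On}\Sigma(x)$. By $(J2)$ and Lemma~\ref{l:v0}, for $|x-x'|\le\delta$,
\[
|\sigma_{v_0}(x,\xi)-s(x,\xi)|+|s(x',\xi)-s(x,\xi)|\le C\ep\rho(\xi)\,\omega(x).
\]
Using \eqref{trans} and \eqref{moll}, and convolving in $x$, we obtain
\begin{align*}
\iint\sigma_{v_0}\cdot D_\xi u&\approx\iint(\psi_\delta*s)\cdot D_\xi u=\iint s\cdot D_\xi\bar u\\
&=\int_0^1\!\iint s(x-t\delta\xi,\xi)\cdot\nabla\bar u(x)\xi\,d\xi\,dx\,dt\approx\int_{\On}\Sigma:\nabla\bar u .
\end{align*}
Next, let $\Sigma'$ equal $\Sigma$ at the points of $\Ol$ farther than $\delta$ from $\partial\Ol$, and $0$ elsewhere. In $\Ol$, both $\Sigma'$ and $\psi_\delta*\Sigma'$ differ from $\Sigma$ by at most $C\ep\omega$. Hence
\[
\int_{\Ol}\Sigma:\nabla u\approx\int_{\Ol}(\psi_\delta*\Sigma'):\nabla u=\int\Sigma':\nabla\bar u\approx\int_{\Ol}\Sigma:\nabla\bar u .
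\]
So $I'_\delta(v_0)[u]\approx\int_\Omega\Sigma:\nabla\bar u$.

Finally, let $\chi(x)=\min\{1,\dist(x,\R^N\setminus\Omega)/\delta\}$. If $\dist(x,\partial\Omega)<\delta$, then $u$ vanishes on a fixed fraction of $B_{2\delta}(x)$. By \eqref{poinc}, $|\bar u(x)|^2$ is then at most $C\delta^2$ times the mean of $(Gu)^2$ over that ball. Thus
\[
\int_{\Omega\cap\{\chi<1\}}|\bar u|^2\le C\delta^2\|u\|_\delta^2,\qquad\|\chi\bar u-u\|_{L^2}\le C\delta\|u\|_\delta .
\]
Since $\chi\bar u\in H^1_0(\Omega)$, the equation for $v_0$ gives
\[
\int_\Omega\Sigma:\nabla\bar u\approx\int_\Omega\Sigma:\nabla(\chi\bar u)=\int_\Omega f\cdot\chi\bar u\approx\int_\Omega f\cdot u .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
The map $v_0$ is Lipschitz in $\R^N$ and $C\ep$-close to the identity. Lemmas~\ref{l:stab} and \ref{l:cons} and \eqref{glob} give, for $u\in H$,
\[
E_\delta(v_0+u)-E_\delta(v_0)\ge\mathcal R[u]+c\|u\|_\delta^2\ge\frac c2\|u\|_\delta^2-C\ep^2\delta .
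\]
This implies the estimate for $\|v-v_0\|_\delta$, and also $0\le E_\delta(v_0)-\inf E_\delta\le C\ep^2\delta$. In $\On\times B_1$ we have $|\mu\,w(\xi,D_\xi v_0)-w(\xi,\nabla v_0\,\xi)|\le C\ep^2\rho\,\omega$. Therefore $|E_\delta(v_0)-E_0(v_0)|\le C\ep^2\delta^{1/2}$, and the proof is complete.
\end{proof}

\section{Existence of a minimizer}\label{s:ex}

In this section the model is regular. By Lemma~\ref{l:stab}, it is enough to find a critical point that is close to the identity. This requires a pointwise bound on the bond strains, uniform in $\delta$, which the energy norm does not provide. We obtain it from a Morrey estimate for the linearized problem.

\subsection{The linearized problem}
Let $\mathbf J(\xi)=\partial_\eta^2w(\xi,\xi)$ and
\[
Q(\phi,u)=\int_{\Ol}\mathbf C_\ell\nabla\phi:\nabla u+\iint\mu\,\mathbf J(\xi)D_\xi\phi\cdot D_\xi u\,d\xi\,dx .
\]
The matrices $\mathbf J(\xi)$ are bounded, symmetric and nonnegative. By $(J1)$, $\mathbf J(\xi)h\cdot h\ge2\kappa(\xi\cdot h)^2/|\xi|^2$ for $\xi\in S$. If $u\in H$ is bounded, then $T_\delta(\id+tu)=0$ for small $t$. Theorem~\ref{t:rig} and dominated convergence then give
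\begin{equation}\label{korn}
\|u\|_\delta^2\le C\lim_{t\to0}t^{-2}P_\delta(tu)\le CQ(u,u).
\end{equation}
By density this holds for all $u\in H$. So, for each bounded functional $\F$, there is a unique $\phi\in H$ with
\begin{equation}\label{lin}
Q(\phi,u)=\F[u]\qquad\text{for all }u\in H.
\end{equation}
For a given center $x_0$ we write $B_r=B_r(x_0)$ and $\Phi(r)=\int_{B_r}(G\phi)^2$.

\begin{lemma}\label{l:cacc}
Let $\phi$ solve \eqref{lin}, let $s\ge\delta$, and let $a\in\R^N$. If $a=0$ or $B_{3s}\subset\Omega$, then
\[
\Phi(s)\le\frac C{s^2}\int_{B_{4s}}|\phi-a|^2+C|\F|_{B_{3s}}^2 .
\]
\end{lemma}

\begin{proof}
Let $\tilde\phi=\phi-a$. Take $\chi\in C_c^\infty(B_{3s})$ with $0\le\chi\le1$, $\chi=1$ in $B_{2s}$ and $|\nabla\chi|\le C/s$. Then $\chi\tilde\phi$ and $\chi^2\tilde\phi$ belong to $H$. Expanding, and using that $Q$ does not see constants, we find
\begin{align*}
Q(\chi\tilde\phi,\chi\tilde\phi)-Q(\phi,\chi^2\tilde\phi)={}&\int_{\Ol}\mathbf C_\ell(\tilde\phi\otimes\nabla\chi):(\tilde\phi\otimes\nabla\chi)\\
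&+\iint\mu\,(D_\xi\chi)^2\,\mathbf J(\xi)\tilde\phi(x)\cdot\tilde\phi(x+\delta\xi).
\end{align*}
The right side is at most $Cs^{-2}\int_{B_{4s}}|\tilde\phi|^2$. The product rule gives $\|\chi^2\tilde\phi\|_\delta\le C\|\chi\tilde\phi\|_\delta+Cs^{-1}\|\tilde\phi\|_{L^2(B_{4s})}$. We conclude by \eqref{korn}, \eqref{lin} and Young's inequality, since $G\phi=G(\chi\tilde\phi)$ in $B_s$.
\end{proof}

\begin{lemma}\label{l:decay}
There are $\theta,t\in(0,1)$ such that every solution of \eqref{lin} satisfies, for every center and all $r$ with $\delta/t\le r\le t$,
\[
\Phi(\theta r)\le\tfrac12\theta^{N-1}\Phi(r)+t^{-1}|\F|_{B_r}^2 .
\]
\end{lemma}

\begin{proof}
Let $\theta<1/16$ be a constant, chosen below. Suppose that the claim fails for $t=1/k$, for every $k\ge2$. Rescale the corresponding ball to $B_1$ and normalize. We obtain horizons $\delta_k\le1/k$, domains $\Omega^k$ dilated by a factor at least $k$, and solutions $\phi_k$ with
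\begin{equation}\label{contra}
\Phi_k(1)=1,\qquad|\F_k|_{B_1}^2\le1/k,\qquad\Phi_k(\theta)>\tfrac12\theta^{N-1}.
\end{equation}
The rescaled surfaces $\Gamma\cup\partial\Omega$ become flat. Along a subsequence, the local, nonlocal and exterior regions converge to sets $\Ol^\infty$, $\On^\infty$ and $\mathcal O$. Each of these is a half-space, the whole space or empty.

By \eqref{poinc}, there are constants $a_k$ such that $\phi_k-a_k$ is bounded in $L^2(B_1)$. We take $a_k=0$ if $\mathcal O$ meets $B_1$. By \eqref{moll} and Rellich's theorem, a subsequence of $\phi_k-a_k$ converges in $L^2(B_1)$ to some $\phi\in H^1(B_1)$. The limit satisfies $\|\nabla\phi\|_{L^2(B_1)}\le C$ and vanishes in $\mathcal O\cap B_1$. The bound $\Phi_k(1)=1$ and convergence in distributions give
\[
D_\xi\phi_k\rightharpoonup\nabla\phi\,\xi\ \text{ in }L^2(B_{3/4}\times B_1),\qquad
\one_{\Ol^k}\nabla\phi_k\rightharpoonup\one_{\Ol^\infty}\nabla\phi\ \text{ in }L^2(B_{3/4}).
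\]
Any smooth $u$ with compact support in $B_{1/2}\setminus\overline{\mathcal O}$ is an admissible test function for large $k$. Moreover $\mu_kD_\xi u\to\one_{\On^\infty}\nabla u\,\xi$ boundedly a.e. Since $\int\mathbf J(\xi)A\xi\cdot A'\xi\,d\xi=\mathbf C_{n\ell}A:A'$, we obtain in the limit
\[
\int_{\Ol^\infty}\mathbf C_\ell\nabla\phi:\nabla u+\int_{\On^\infty}\mathbf C_{n\ell}\nabla\phi:\nabla u=0.
\]
By $(S2)$, $|\nabla\phi|\le C$ in $B_{1/4}$.

We now apply Lemma~\ref{l:cacc} with $s=\theta$. If $\overline{B_{4\theta}}$ meets $\overline{\mathcal O}$, we take $a=0$. In this case $a_k=0$, and $\phi$ vanishes at a point of $\overline{B_{4\theta}}$. Otherwise $B_{4\theta}\subset\Omega^k$ for large $k$, and we take $a=a_k+\phi(0)$. In both cases $\limsup_k\Phi_k(\theta)\le C_1\theta^N$, with $C_1$ independent of $\theta$ and of the sequence. If $C_1\theta<1/2$, this contradicts \eqref{contra}.
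\end{proof}

For matrix fields on $\Ol$ we use the norm $|A|_\delta=\|A\|_\infty+\delta^{1/2}[A]_{C^{1/2}(\Ol)}$, which is submultiplicative. Let $X\subset H$ be the Banach space with norm
\[
\|\phi\|_X=[\phi]+\frac1\delta\sup_x\operatorname*{ess\,osc}_{B_\delta(x)}\phi+|\nabla\phi|_\delta,\qquad
[\phi]=\sup_{x,\ r\ge\delta}\frac{\|G\phi\|_{L^2(B_r(x))}}{(\delta r^{N-1})^{1/2}} .
\]
Note that $|D_\xi\phi|\le C\|\phi\|_X(1+|\xi|)$ a.e. For functionals we set
\[
\|\F\|_Y=[\F]+\inf\Big\{|A|_\delta+\delta\|b\|_\infty:\ \F[u]=\int_{\Ol}A:\nabla u+\int_\Omega b\cdot u\ \text{ for all }u\in H\Big\}.
\]

\begin{lemma}\label{l:max}
The solution of \eqref{lin} satisfies $\|\phi\|_X\le C\|\F\|_Y$.
\end{lemma}

\begin{proof}
Let $\Psi(r)=\Phi(r)/(\delta r^{N-1})$, and assume $\delta_0\le t^2$. By \eqref{korn} and \eqref{glob}, $\Psi(r)\le C[\F]^2$ for $r\ge\theta t$. By Lemma~\ref{l:decay},
\[
\Psi(\theta r)\le\tfrac12\Psi(r)+C[\F]^2\qquad\text{for }\delta/t\le r\le t .
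\]
Iteration gives $\Psi(r)\le C[\F]^2$ for $r\ge\delta/t$. The monotonicity of $\Phi$ extends this to $r\ge\delta$. Hence $[\phi]\le C[\F]$.

We turn to the pointwise bounds. Represent $\F$ by $A$ and $b$ with $|A|_\delta+\delta\|b\|_\infty\le2\|\F\|_Y$, and fix a center $x_0$. By \eqref{poinc}, there is a constant $a$ with
\begin{equation}\label{cell}
\int_{B_{10\delta}}|\phi-a|^2\le C\delta^{N+2}[\F]^2,
\end{equation}
and we take $a=0$ if $B_{5\delta}\not\subset\Omega$. Define
\begin{gather*}
\mathbf M(x,\xi)=\mu(x,\xi)\mathbf J(\xi)+\mu(x+\delta\xi,-\xi)\mathbf J(-\xi),\qquad\mathbf M_0(x)=\int_{B_1}\mathbf M(x,\xi)\,d\xi,\\
h(x)=\delta^2b(x)+\int_{B_1}\mathbf M(x,\xi)\big(\phi(x+\delta\xi)-a\big)\,d\xi .
\end{gather*}
Since $\mathbf M$ is bounded, \eqref{cell} gives $|h|\le C\delta\|\F\|_Y$ in $\Omega\cap B_{4\delta}$. Equation \eqref{lin} reads
\[
\mathbf M_0(\phi-a)=h\ \text{ in }\On,\qquad
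-\delta^2\Div(\mathbf C_\ell\nabla\phi-A)+\mathbf M_0(\phi-a)=h\ \text{ in }\Ol .
\]
The second equation carries the natural condition on $\Gamma$ and the Dirichlet condition on $\partial\Omega\cap\partial\Ol$. In $\On$ we have $\mathbf M_0\ge\min\{1,\gamma\}\int_S\mathbf J\ge cI$. So $|\phi-a|\le C\delta\|\F\|_Y$ in $\On\cap B_{4\delta}$.

In $\Ol$ we apply $(S3)$ to $y\mapsto(\phi(x_0+\delta y)-a)/\delta$. Its $H^1$ norm is at most $C[\F]$, by \eqref{cell} and the bound on $[\phi]$. We obtain
\[
\delta^{-1}|\phi-a|+|\nabla\phi|+\delta^{1/2}[\nabla\phi]_{C^{1/2}}\le C\|\F\|_Y\qquad\text{in }\Ol\cap B_{2\delta}.
\]
In $B_{2\delta}\setminus\Omega$ we have $\phi=a=0$. As $x_0$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem \ref{t:ex}]
We look for $v_\delta=v_0+\phi$, with $\phi$ small in $X$, such that $I'_\delta(v_\delta)[u]=\int f\cdot u$ for all $u\in H$. This is the weak form of \eqref{EL}. It can be written as
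\begin{equation}\label{fix}
Q(\phi,\cdot)=-\mathcal R-\mathcal N(\phi),\qquad\mathcal N(\phi)=I'_\delta(v_0+\phi)-I'_\delta(v_0)-Q(\phi,\cdot).
\end{equation}
The residual is represented by $A=DW(\nabla v_0)$ and $b=-\mathcal L_\delta v_0-f$, and $|A|_\delta+\delta\|b\|_\infty\le C\ep$. With Lemma~\ref{l:cons}, this gives $\|\mathcal R\|_Y\le C\ep$.

Let $\|\phi_1\|_X,\|\phi_2\|_X\le s$ with $s$ small, and put $\phi=\phi_1-\phi_2$. The fundamental theorem of calculus gives
\[
\big(\mathcal N(\phi_1)-\mathcal N(\phi_2)\big)[u]=\int_{\Ol}\mathbf B_\ell\nabla\phi:\nabla u+\iint\mu\,\mathbf B(x,\xi)D_\xi\phi\cdot D_\xi u .
\]
Here $\mathbf B_\ell$ and $\mathbf B$ are the averages of $D^2W-\mathbf C_\ell$ and $\partial_\eta^2w-\mathbf J$ along the segment from $v_0+\phi_2$ to $v_0+\phi_1$. Since $W$ is $C^3$ near $I$ and the model is regular,
\[
|\mathbf B_\ell|_\delta+\|\mathbf B\|_\infty\le C(\ep+s).
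\]
If $u$ vanishes outside $B_r$, with $r\ge\delta$, the expression above is at most $C(\ep+s)\|G\phi\|_{L^2(B_{2r})}\|u\|_\delta$. Its nonlocal part has the form $\int b\cdot u$ with $\delta|b|\le C(\ep+s)\|\phi\|_X$. Therefore
\[
\|\mathcal N(\phi_1)-\mathcal N(\phi_2)\|_Y\le C(\ep+s)\|\phi_1-\phi_2\|_X .
\]
Also $\mathcal N(0)=0$. By Lemma~\ref{l:max}, if $\ep_0$ is small, the map defined by \eqref{fix} is a contraction of a ball of radius $C\ep$ in $X$. So \eqref{fix} has a solution with $\|\phi\|_X\le C\ep$.

The deformation $v_\delta=v_0+\phi$ is $C\ep$-close to the identity, with $\tau=1$. Hence it has zero contact energy, and Lemma~\ref{l:stab} with $z=v_\delta$ gives \eqref{growth}. In particular, $v_\delta$ is the unique minimizer of $E_\delta$.

The bound $[\phi]\le C\ep$ gives $\|\phi\|_\delta\le C\ep\delta^{1/2}$. By \eqref{poinc}, it also shows that the means of $\phi$ over $B_r(x)$ and $B_{2r}(x)$ differ by at most $C\ep(\delta r)^{1/2}$ for $r\ge\delta$. We sum over dyadic radii from $\delta$ to $1$. The mean over $B_1(x)$ is at most $C\|\phi\|_{L^2}\le C\ep\delta^{1/2}$, and the oscillation over $B_\delta(x)$ is at most $C\ep\delta$. This proves \eqref{rate}.

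Finally, $\nabla v_\delta$ is continuous up to $\Gamma$ from the side of $\Ol$, and $\mathcal L_\delta v_\delta$ is bounded. So $DW(\nabla v_\delta)n=0$ holds pointwise on $\Gamma$. If $DW(\nabla v_0)n\not\equiv0$, it follows that $|\nabla\phi|\ge c_2$ on an open piece of $\Gamma$, where the piece and $c_2>0$ do not depend on $\delta$. Since $|\nabla\phi|_\delta\le C$, we have $|\nabla\phi|\ge c_2/2$ in an adjacent layer of $\Ol$ of width proportional to $\delta$. Thus $\|\phi\|_\delta^2$ is at least a fixed multiple of $\delta$.
\end{proof}

\section{Possible extensions}\label{s:ext}

We close with the questions that our arguments do not settle.

\subsection{Large data}
All our statements about minimizers concern a fixed neighborhood of the identity. For lattices the Cauchy--Born rule can fail at large strain \cite{FT}. We do not identify the $\Gamma$-limit of \eqref{energy} in that range.

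\subsection{Short bonds}
Theorems~\ref{t:conv} and \ref{t:gamma} cover the standard microelastic potential with all its bonds. Theorem~\ref{t:ex} covers it only after the shortest bonds are removed. The reason is that our bounds allow $v_\delta$ to have jumps of order $\ep\delta$, and a bond shorter than such a jump is not slightly strained. For the same reason, interpenetration is excluded only at the scale of the horizon.

\subsection{Flux couplings and fracture}
In the second model of \cite{ABR}, the nonlocal region is attached only to $\Gamma$. A reflection across a flat piece of $\Gamma$ preserves the length of those bonds, so Step~1 of the proof of Theorem~\ref{t:rig} would have to be changed. Potentials that allow bonds to break violate $(J1)$ and are not treated here.

\end{document}
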